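\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}

\title{Simplex stacked central configurations\\[4pt]
\large Existence and uniqueness in every dimension, and a classification in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hampton and Santoprete found a family of central configurations made of an equilateral triangle inside a regular tetrahedron. They suggested that similar families, with a $k$-simplex inside an $n$-simplex, might exist for $k<n$. For $k=n-1$ we prove existence and uniqueness in every dimension, for all forces $r^{1-2\alpha}$ with $\alpha\ge1$, and we determine where the masses are positive. In the Newtonian case the family reaches the center of the simplex exactly when $n\le4$. For $1\le k\le n-2$ there is no symmetric analogue. For large $n$ we need no symmetry assumption: a regular $k$-simplex with $2\le k<n$ inside a regular $n$-simplex gives a central configuration only if $k=n-1$ and it belongs to our family.

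\medskip\noindent
\textbf{Keywords:} Central configurations, stacked configurations, regular simplex, $N$-body problem.

\noindent\textbf{Mathematics Subject Classification:} 70F10, 70F15.
\end{abstract}

\section{Introduction}

Consider $N$ bodies with masses $m_i>0$ and positions $q_i\in\R^n$, moving according to
\[
\ddot q_i=-\gamma_i,\qquad \gamma_i=\sum_{j\ne i}m_j\,\|q_i-q_j\|^{-2\alpha}(q_i-q_j).
\]
We assume throughout that $\alpha\ge1$. Newton's law is $\alpha=3/2$, and $\alpha=1$ is the logarithmic potential. A configuration is \emph{central} if $\gamma_i=\lambda(q_i-q_G)$ for all $i$ and some $\lambda$, where $q_G$ is the center of mass. Such configurations generate the homothetic solutions and describe the limiting shapes of total collisions (Saari 1980).

A central configuration is \emph{stacked} if a proper subset of its bodies is central as well. A regular simplex is central for all masses, so it is a natural starting point for examples. Hampton (2005) found a family with two bodies inside an equilateral triangle. Hampton and Santoprete (2007) found a family with an equilateral triangle inside a regular tetrahedron of unit edge, parallel to a face. They showed that it has exactly one member for each value in $(0,\sqrt6/4)$ of the distance from an inner body to the nearest vertex. Their uniqueness proof uses Gr\"obner bases and interval arithmetic. They also suggested that there might be families of $n+k+2$ bodies in $\R^n$, forming nested simplices of dimensions $n$ and $k<n$.

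Later work produced further examples in the plane and in space. Two added bodies on an axis of symmetry were studied by Llibre and Mello (2008) and by Mello, Chaves, Fernandes and Garcia (2009). Mello and Fernandes (2013) and Su and An (2013) treated a tetrahedron with an exterior or a twisted triangle, and Corbera and Llibre (2008) treated two nested tetrahedra. Yu and Zhu (2018) classified the extensions by a single body in $\R^3$. In arbitrary dimension, Dias and Tsai (2026) studied a regular simplex of codimension one with two bodies on its axis. To our knowledge the question of Hampton and Santoprete has remained open for $n\ge4$.

We take both simplices to be regular, one in the interior of the other, as in the two original examples. In Section 3 we extend the existence and uniqueness theorems of Hampton and Santoprete to $k=n-1$, for all $n\ge2$ and $\alpha\ge1$, without computer algebra. A new feature appears: for Newton's law and $n\ge5$ the family ends, with vanishing inner masses, before it reaches the center. In Section 4 we show that for $1\le k\le n-2$ the inner simplex cannot be parallel to a face, and that its vertices cannot all be equivalent under symmetry. In Section 5 we prove that for large $n$ the family of Section 3 is the only one with $2\le k<n$, whatever the position of the inner simplex and whatever the masses. Thus in high dimensions, among the values $1\le k<n$, the suggested configurations exist exactly for $k=1$ and $k=n-1$.

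\section{Central Configurations Containing a Regular Simplex}

Let $\Sigma$ be a regular $n$-simplex of unit edge, $n\ge2$, with masses $m_0,\dots,m_n$ at its vertices $e_0,\dots,e_n$. We identify a point with its vector of barycentric coordinates, so that the $e_a$ form the standard basis of $\R^{n+1}$. The squared distance between $p$ and $q$ is then $\frac12|p-q|^2$, where $|\cdot|$ is the usual norm of $\R^{n+1}$.

The other bodies have masses $\mu_i$ and positions $p_i=(p_{i0},\dots,p_{in})$ in the interior of $\Sigma$, so all $p_{ia}>0$. The squared distance from $p_i$ to $e_a$ is
\[
s_{ia}=Q_i-p_{ia}<1,\qquad\text{where } Q_i=\tfrac12(1+|p_i|^2).
\]
We put $f(s)=s^{-\alpha}$ and $R_{ia}=f(s_{ia})>1$.

\begin{definition}
An \emph{$(n,k)$-configuration} consists of the vertices of $\Sigma$ and the vertices $p_1,\dots,p_{k+1}$ of a regular $k$-simplex in the interior of $\Sigma$. We denote the inner edge length by $t$ and put $T=f(t^2)$. We call the configuration central if it is central for some positive masses.
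\end{definition}

\begin{lemma}\label{lem:eq}
If the bodies $e_a$, $p_i$ form a central configuration, there are a vector $c$ and numbers $\kappa_a$ such that
\begin{equation}\label{G}
G_a:=\sum_j\mu_jR_{ja}\,p_j=c+\kappa_ae_a\qquad(0\le a\le n).
\end{equation}
An $(n,k)$-configuration is central for the masses $m_a,\mu_i$ if and only if there are numbers $w_b,\Lambda_i$ with
\begin{align}
w_b&=\sum_j\mu_j(T-R_{ja})p_{jb}&&\text{for all }a\ne b,\label{out}\\
\Lambda_ip_{ib}&=m_b(R_{ib}-1)+w_b&&\text{for all }i,b.\label{in}
\end{align}
\end{lemma}

\begin{proof}
A configuration is central if and only if there is a vector $C$ such that, for each body, $\gamma+C$ is a multiple of the position of that body. In one direction take $C=\lambda q_G$. In the other, the coordinates of each $\gamma$ sum to zero, so each multiple equals $\lambda=\sum_bC_b$. The mass-weighted sum of the $\gamma$'s vanishes, so $C=\lambda q_G$.

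At $e_a$ the condition reads $C_b=m_b+\sum_j\mu_jR_{ja}p_{jb}$ for $b\ne a$. This is \eqref{G} with $c_b=C_b-m_b$. For a regular inner simplex it is \eqref{out} with $w=T\sum_j\mu_jp_j-c$. At $p_i$ the condition says that the vector with coordinates
\[
m_bR_{ib}+T\sum_j\mu_jp_{jb}-C_b=m_b(R_{ib}-1)+w_b
\]
is a multiple of $p_i$.
\end{proof}

\begin{remark}\label{rem:LA}
For distinct $a,a',b$, equation \eqref{G} gives
\begin{equation}\label{LA}
\sum_j\mu_jp_{jb}(R_{ja}-R_{ja'})=0.
\end{equation}
These are instances of the generalized Laura--Andoyer equations (see Albouy 2003; Hampton and Santoprete 2007). They show that for any $a\ne a'$ there is a $j$ with $p_{ja}\le p_{ja'}$.
\end{remark}

\section{Stacked Central Configurations in $\R^n$}

In this section $k=n-1$ and, for $1\le i,j\le n$ with $i\ne j$,
\begin{equation}\label{sym}
p_{ii}=x,\qquad p_{ij}=y,\qquad p_{i0}=z,\qquad x>y>0,\quad z>0,\quad x+(n-1)y+z=1.
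\end{equation}
The inner simplex is regular, with edge $t=x-y$. We write $s_1,s_2,s_0$ for $s_{ii},s_{ij},s_{i0}$, and $R_1,R_2,R_0$ for the corresponding values of $f$. Let
\[
r=\sqrt{s_1},\qquad \rho=\sqrt{\frac n{2n+2}},\qquad
E_*=1-\Big(2+\frac2n\Big)^{\alpha}\Big(1-\frac{2\alpha}n\Big).
\]
The number $\rho$ is the circumradius of $\Sigma$.

\begin{theorem}\label{thm:family}
Let $n\ge2$ and $\alpha\ge1$. There is an $r_*\in(0,\rho]$ such that a central configuration of the form \eqref{sym} with a given $r$ exists if and only if $0<r<r_*$. For each such $r$ the configuration is unique, depends analytically on $r$, and satisfies $1>s_2>s_0>s_1$. Its masses are unique up to a common factor, with $m_1=\dots=m_n$ and $\mu_1=\dots=\mu_n$.

If $E_*\ge0$ then $r_*=\rho$. If $E_*<0$ then $r_*<\rho$, and $\mu_1/m_1\to0$ as $r\to r_*$. In the Newtonian case $r_*=\rho$ if and only if $n\le4$.
\end{theorem}

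For $n=3$ and $\alpha=3/2$ we have $\rho=\sqrt6/4$, and we recover both theorems of Hampton and Santoprete. We will use the abbreviations
\[
h=1-z=t+ny,\qquad u=z-y=s_2-s_0,\qquad v=(n-1)y.
\]
Note that $t=s_2-s_1$, and that
\begin{equation}\label{dist}
s_1=z^2+vz+\tfrac12v(v+y),\qquad t^2<s_0=\tfrac12(x^2+vy+h^2)\le h^2.
\end{equation}
The problem is governed by the two functions
\[
H=y(R_1-R_2)-h(R_0-R_2),\qquad E=\frac yt(R_1-R_2)-(R_2-1).
\]
For $n=3$, the equation $H=0$ is the geometric constraint of Hampton and Santoprete.

\begin{lemma}\label{lem:mass}
A configuration \eqref{sym} is central if and only if $H=0$ and $E>0$. The masses are then unique up to a common factor, and
\begin{equation}\label{ratio}
m_1=\dots=m_n=m,\qquad \mu_1=\dots=\mu_n=\mu,\qquad \frac\mu m=\frac E{h(T-R_0)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $R_1>R_2$, the equations \eqref{out} with $b=0$ say that the $\mu_a$ have a common value $\mu$ and that
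\[
w_0=\mu z\big(nT-R_1-(n-1)R_2\big).
\]
For $b\ge1$ the choice $a=0$ gives $w_b=w_1=\mu h(T-R_0)$, and the other choices of $a$ agree with this exactly when $H=0$. The equations \eqref{in} with $b=0$ force the $\Lambda_i$ to have a common value $\Lambda$. What remains is
\[
\Lambda x=m_b(R_1-1)+w_1,\qquad \Lambda y=m_b(R_2-1)+w_1\quad(b\ge1),\qquad m_0(R_0-1)=\Lambda z-w_0.
\]
The first two equations say that the $m_b$ have a common value $m$, with $\Lambda=m(R_1-R_2)/t$ and $mE=w_1$. By \eqref{dist} we have $T>R_0$, so $m$ and $\mu$ can both be positive exactly when $E>0$.

The last equation determines $m_0$, and we check that it is positive. From $H=0$ and $h>ny$ we get $R_1+(n-1)R_2>nR_0$. Since $\Lambda y>w_1>0$, it follows that $w_0<nzw_1/h<zw_1/y<\Lambda z$.
\end{proof}

\begin{definition}
$\Omega$ is the set of points $p_1$ of the form \eqref{sym} with $0<y<z<x$.
\end{definition}

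Thus $\Omega$ is an open triangle. Its vertices are $e_1$, the center of $\Sigma$, and the midpoint of $e_0e_1$, where it has a right angle. Since $0<y<h$, the equation $H=0$ implies $R_2<R_0<R_1$. So all its solutions lie in $\Omega$, and have $r<\rho$.

Let a prime denote differentiation along a curve in $\Omega$. Since $Q_1'=\sum_ap_{1a}p_{1a}'$, we have
\begin{equation}\label{D1}
xs_1'+vs_2'+zs_0'=0.
\end{equation}
Also $(n+1)y=1-t-u$, that is,
\begin{equation}\label{D2}
(n+1)y=1+s_1+s_0-2s_2.
\end{equation}
Differentiating \eqref{D2} and eliminating $s_0'$ gives
\begin{equation}\label{D3}
(n+1)zy'=-(x-z)s_1'-(2z+v)s_2'.
\end{equation}
These relations show in particular that $(s_1,s_2)$ are local coordinates on $\Omega$.

\begin{lemma}\label{lem:curve}
For each $r\in(0,\rho)$ there is exactly one point of $\Omega$ with $s_1=r^2$ and $H=0$. These points form an analytic curve $\Gamma$, along which $ds_2/ds_1<0$.
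\end{lemma}

\begin{proof}
The set $s_1=r^2$ in $\Omega$ is a single circular arc. One end lies on the side $y=z$, where $H>0$. The other lies on $y=0$ or on $x=z$, where $H<0$. Hence there is a zero, as in the argument of Hampton and Santoprete.

Parametrize the arc so that $s_2'=-1$. Then $t'=-1$, and $s_0'>0$, $y'>0$ by \eqref{D1} and \eqref{D3}. Therefore both fractions on the right of
\[
\frac H{h(R_1-R_2)}=\frac y{t+ny}+\frac{R_1-R_0}{R_1-R_2}-1
\]
have positive derivative. So the zero is unique, and $\partial H/\partial s_2<0$ there.

Now take $s_1'=1$ and $s_2'=0$. Then $y'<0$ and $s_0'<0$, so $y(R_1-R_2)$ has negative derivative. Moreover $h'=s_0'-y'>s_0'$, and $R_0-R_2\le u|f'(s_0)|$ by convexity. Hence
\[
\big(h(R_0-R_2)\big)'>|s_0'|\,|f'(s_0)|\,(h-u)>0.
\]
Thus $\partial H/\partial s_1<0$, and the implicit function theorem completes the proof.
\end{proof}

The next lemma is the main step. It shows that the inner masses, once they reach zero, cannot become positive again.

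\begin{lemma}\label{lem:cross}
At every zero of $E$ on $\Gamma$, the derivative $dE/ds_1$ along $\Gamma$ is negative.
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by $s_1$, and suppose that $E=0$ and $E'\ge0$ at some point. Put
\[
\sigma=1-s_2,\qquad \ell_1=\frac{s_1'}{s_1},\qquad \ell_2=\frac{\sigma'}\sigma,\qquad J=\frac{y'}y.
\]
Then $s_1+t+\sigma=1$, and $\ell_1,\ell_2>0$ by Lemma \ref{lem:curve}. Equation \eqref{D2} reads $(n+1)y=s_1+\sigma-u$.

\emph{Step 1: $J\ge\ell_1+\ell_2$.} We have $E=(R_1-R_2)(y-Y)/t$, where
\[
Y(s_1,s_2)=\frac{t(R_2-1)}{R_1-R_2}.
\]
Hence $y=Y$ and $J\ge Y'/Y$. With $L_1=\log(s_2/s_1)>0$ and $L_2=-\log s_2>0$,
\[
s_1\frac{\partial\log Y}{\partial s_1}=\frac\alpha{1-e^{-\alpha L_1}}-\frac{s_1}t,\qquad
-s_2\frac{\partial\log Y}{\partial s_2}=\frac\alpha2\Big(\coth\frac{\alpha L_1}2+\coth\frac{\alpha L_2}2\Big)-\frac{s_2}t.
\]
For fixed $s_1,s_2$ both expressions increase with $\alpha$. For $\alpha=1$ we have $Y=s_1\sigma$. Therefore $Y'/Y\ge\ell_1+\ell_2$.

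\emph{Step 2: $J\ge2\ell_2$.} Substitute $\ell_1\le J-\ell_2$ in \eqref{D3} and use $(n+1)y=s_1+\sigma-u$. This gives
\[
\big((n+1)yz+(x-z)s_1\big)(J-2\ell_2)\ge\big(v\sigma+2zu-(x+z)s_1\big)\ell_2.
\]
Now $x+z=1-v$ and $\sigma+s_1=v+y+z$. By \eqref{dist}, the coefficient on the right therefore equals $u^2+\frac12v(v+y)-y^2$. It is positive because $v\ge y$.

\emph{Step 3: an upper bound for $J$.} Put $\tau=t/h\in(0,1)$, $q=u/\sigma$ and $F_i=|f'(s_i)|$. Along $\Gamma$ we have
\begin{equation}\label{tauE}
\tau E=(R_0-1)-(1+\tau)(R_2-1).
\end{equation}
So $R_0-R_2=\tau(R_2-1)$ at our point. We claim that there
\begin{equation}\label{three}
\frac{R_2-1}{F_0}\le\frac u\tau,\qquad
u\le\tau\sigma s_0,\qquad
(1+\tau)\frac{F_2}{F_0}\ge\frac{(1+q)^2}{1+\tau}\ge1+2q-\tau.
\end{equation}
The first inequality is $R_0-R_2\le uF_0$. The second holds because $f$ is a convex function of $1/s$, so that
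\[
\frac{R_0-R_2}{1/s_0-1/s_2}\ge\frac{R_2-1}{1/s_2-1}.
\]
For the third, note that with $L=-\log s$ the function
\[
\frac{|f'(s)|(1-s)^2}{(f(s)-1)^2}=\alpha\,\frac{\sinh^2(L/2)}{\sinh^2(\alpha L/2)}
\]
is nondecreasing in $s\in(0,1)$. Compare its values at $s_0<s_2$, using $1-s_0=(1+q)\sigma$ and $R_0-1=(1+\tau)(R_2-1)$. The final inequality in \eqref{three} is $(q-\tau)^2\ge0$.

From $\tau=t/(t+ny)$ we find
\[
-\tau'=\frac{1-\tau}h\,(tJ+s_1\ell_1+\sigma\ell_2)>0.
\]
Differentiating \eqref{tauE} and using $E=0$, $E'\ge0$ gives
\[
-F_0s_0'\ge(1+\tau)F_2\,\sigma\ell_2+\tau'(R_2-1).
\]
We divide by $F_0$, apply \eqref{three}, and substitute in $(n+1)y'=s_1'+2\sigma'+s_0'$. The result is
\[
\big(s_1+(1-q)\sigma\big)J\le s_1\ell_1+(1+\tau-2q)\sigma\ell_2+(1-\tau)\frac ut\,(tJ+s_1\ell_1+\sigma\ell_2).
\]

\emph{Step 4: the contradiction.} By Step 1 we may replace $\ell_1$ by $J-\ell_2$ on the right. Rearranging,
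\[
\Big[(1-q)\sigma-(1-\tau)s_2\frac ut\Big](J-2\ell_2)+\Big[s_1+(1-\tau)\Big(\sigma-\frac ut-u\Big)\Big]\ell_2\le0.
\]
By \eqref{three} and $s_0\le h^2$, we have $q\le\tau$ and $u/t\le\sigma h$. So the first bracket is nonnegative. Also $\sigma-u/t\ge\sigma z\ge uz$. Hence the second bracket is at least
\[
s_1-(1-\tau)hu=s_1-(v+y)u>s_1-(v+z)z>0,
\]
by \eqref{dist}. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Lemmas \ref{lem:mass} and \ref{lem:curve}, it remains to find where $E>0$ on $\Gamma$. By Lemma \ref{lem:cross}, $E$ has at most one zero on $\Gamma$, and it passes there from positive to negative values.

As $r\to0$ we have $R_0,R_2\to1$ and $R_1\ge1/s_1$, so $H=0$ gives $y=o(s_1)$. For small $r$, \eqref{D2} then gives $s_2-s_0>1-s_2$. By convexity $R_0-R_2>R_2-1$, and so $E>0$ by \eqref{tauE}. As $r\to\rho$ the point $p_1$ tends to the center of $\Sigma$, and
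\[
E\longrightarrow\frac{|f'(\rho^2)|}{n+1}-f(\rho^2)+1=E_*.
\]
If $E_*>0$, it follows that $E>0$ on all of $\Gamma$. If $E_*<0$, then $E$ has exactly one zero $r_*<\rho$, and $\mu/m\to0$ there by \eqref{ratio}.

Suppose $E_*=0$. The function $\beta\mapsto\beta\log(2+2/n)+\log(1-2\beta/n)$ is strictly concave and vanishes at $0$ and at $\alpha$. So $E_*>0$ for exponents slightly larger than $\alpha$. For fixed $r$ the point of $\Gamma$ depends continuously on the exponent, and therefore $E\ge0$ on $\Gamma$. Lemma \ref{lem:cross} now excludes a zero.

Finally let $\alpha=3/2$. Clearly $E_*>0$ for $n=2,3$. For $n=4$ we have $E_*=1-\sqrt{125/128}>0$. For $n\ge5$ we have $E_*<1-\frac25\,2^{3/2}<0$.
\end{proof}

\section{Inner Simplices of Lower Dimension}

When $k\le n-2$ the equations confine the inner simplex to a very special position. It need not be regular in the next theorem.

\begin{theorem}\label{thm:rigid}
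Let $1\le k\le n-2$. Suppose that $k+1$ affinely independent interior points form a central configuration with the vertices of $\Sigma$. Then there is a set $B$ of $n+1-k\ge3$ indices such that their affine hull consists of all points whose coordinates indexed by $B$ are equal. In other words, it is spanned by the center and $k$ vertices of $\Sigma$.

In particular, the inner simplex is not parallel to a $k$-face of $\Sigma$, and no group of symmetries of $\Sigma$ permutes its vertices transitively.
\end{theorem}

\begin{proof}
The vectors $p_j$ are linearly independent. Their span $V$ has dimension $k+1<n$ and contains the vectors $G_a$ of \eqref{G}. Let $B=\{a:\kappa_a=0\}$, and let $A$ be its complement.

If $B$ were empty, the matrix with columns $G_a$ would be an invertible diagonal matrix plus a matrix of rank at most one. Its rank would be at least $n$, which is impossible. So $c=G_b$ for some $b\in B$. Hence $c$ lies in $V$ and has positive coordinates, and $e_a\in V$ for $a\in A$. These $|A|+1$ vectors are independent, so $|A|\le k$.

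For $b,b'\in B$ we have $G_b=G_{b'}$. By independence $R_{jb}=R_{jb'}$, and so $p_{jb}=p_{jb'}$ for all $j$. Thus $V$ lies in the space of vectors that are constant on $B$, whose dimension is $|A|+1\le k+1$. So the two spaces coincide and $|A|=k$.

Every $k$-face has an edge $e_b-e_a$ with $b\in B$, and this vector is not constant on $B$. So the face is not parallel to the inner simplex. A symmetry of $\Sigma$ that permutes the $p_j$ preserves $V$, hence $A=\{a:e_a\in V\}$, and hence the common value of the $B$-coordinates. Transitivity would make this value constant on the affine hull. But it is $0$ at $e_a$ for $a\in A$, and $1/(n+1)$ at the center.
\end{proof}

Together, Theorems \ref{thm:family} and \ref{thm:rigid} settle the symmetric form of the question in every dimension. For $1\le k<n$, a central $(n,k)$-configuration whose inner bodies are all equivalent under its symmetries exists if and only if $k=n-1$.

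For $k=1$, the position allowed by Theorem \ref{thm:rigid} does occur. For Newton's law in dimensions two and three, configurations with two bodies on an axis were studied by Llibre and Mello (2008) and Mello et al.\ (2009).

\begin{proposition}\label{prop:axis}
For all $n\ge2$ and $\alpha\ge1$ there is a two-parameter family of central $(n,1)$-configurations with both inner bodies on the line through $e_1$ and the center of $\Sigma$.
\end{proposition}

\begin{proof}
For $i=1,2$, let $p_i$ have coordinate $x_i$ at $e_1$ and $z_i$ at every other vertex, with $x_1>z_1$ and $x_2<z_2$. Give the mass $m_0$ to all vertices other than $e_1$. The equations \eqref{out} are consistent exactly when
\[
\mu_1z_1(R_{11}-R_{10})=\mu_2z_2(R_{20}-R_{21}),
\]
and this has a positive solution $\mu_1,\mu_2$. Then $w=\nu_1p_1+\nu_2p_2$, where $\nu_i=\mu_i(T-R_{i0})$. With $A_i=(R_{i1}-1)/x_i$ and $B_i=(R_{i0}-1)/z_i$, the equations \eqref{in} become
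\[
A_1m_1-B_1m_0=\nu_2\Big(\frac{z_2}{z_1}-\frac{x_2}{x_1}\Big),\qquad
-A_2m_1+B_2m_0=\nu_1\Big(\frac{x_1}{x_2}-\frac{z_1}{z_2}\Big).
\]
Both parentheses are positive. So there is a positive solution provided that $\nu_1,\nu_2>0$ and $A_1B_2>A_2B_1$.

As $p_1\to e_1$, $A_1\to\infty$ while $B_1$ stays bounded. Take any $p_1$ so close to $e_1$ that $A_1>B_1$ and $s_{10}>\rho^2$. As $p_2$ tends to the center, $A_2/B_2\to1$, $s_{20}\to\rho^2$, and $t$ tends to a limit smaller than $\rho$. So the required inequalities hold for all $p_2$ close enough to the center.
\end{proof}

\section{Classification in High Dimensions}

We now drop all assumptions on the position of the inner simplex within $\Sigma$.

\begin{theorem}\label{thm:class}
For each $\alpha\ge1$ there is an $n_0$ with the following property. If $n\ge n_0$ and $2\le k\le n-1$, then every central $(n,k)$-configuration has $k=n-1$ and is, after relabeling, one of the configurations of Theorem \ref{thm:family}.

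Consequently, for $n\ge n_0$ and $1\le k<n$, central $(n,k)$-configurations exist if and only if $k=1$ or $k=n-1$.
\end{theorem}

The proof has three parts. In high dimensions some inner body must be close to a vertex. This forces all inner bodies to be close to distinct vertices. In that position the equations force the symmetry \eqref{sym}.

\begin{lemma}\label{lem:one}
Given $\eta\in(0,1)$, for all sufficiently large $n$ every central $(n,k)$-configuration with $k\ge2$ has $p_{ia}>1-\eta$ for some $i,a$.
\end{lemma}

\begin{proof}
Suppose that all $p_{ia}\le1-\eta$. In this proof $c$ and $C$ denote positive constants that depend only on $\alpha$ and $\eta$. We have $|p_i|^2\le1-\eta$ and $\eta^2/2\le s_{ia}\le Q_i\le1-\eta/2$. Hence
\[
c\le R_{ia}-1\le C,\qquad cp_{ia}\le R_{ia}-f(Q_i)\le Cp_{ia},\qquad |R_{ia}-R_{ja}|\le Ct.
\]
In particular, for all $j$ and $b$,
\begin{equation}\label{mean}
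\frac1n\sum_{a\ne b}R_{ja}\le f(Q_j)+\frac Cn.
\end{equation}
For $i\ne j$ we have $t^2\le\frac12(|p_i|^2+|p_j|^2)\le Q_j-\eta/2$, so $T\ge f(Q_j)+c$. Averaging \eqref{out} over $a\ne b$ now shows that all $w_b>0$ when $n$ is large. Put $M=\sum_b(m_b+w_b)$. Summing \eqref{in} over $b$ gives $cM\le\Lambda_i\le CM$.

Fix $a$, and choose $b\ne a$. By \eqref{LA}, the sum $\sum_j\mu_jp_{jb}R_{ja'}$ is the same for all $a'\ne b$, so it equals its average over these $a'$. By \eqref{mean}, some $j$ therefore has $R_{ja}\le f(Q_j)+C/n$, and thus $p_{ja}\le C/n$. Equation \eqref{in} for this $j$ and $a$, together with $w_a>0$, gives $m_a\le CM/n$. This holds for every $a$.

By \eqref{in}, the vector $\Lambda_ip_i-\Lambda_1p_1$ has coordinates $m_b(R_{ib}-R_{1b})$. Its norm is therefore at most $CMt/\sqrt n$. So every $p_i$ lies within $Ct/\sqrt n$ of the line $\R p_1$ in $\R^{n+1}$. For large $n$ this is impossible, because $p_1,p_2,p_3$ form an equilateral triangle of side $\sqrt2\,t$ in $\R^{n+1}$.
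\end{proof}

\begin{lemma}\label{lem:all}
There are absolute constants $\eta_1,K>0$ with the following property. Suppose that a central $(n,k)$-configuration with $2\le k\le n-1$ has a coordinate $p_{ia}>1-\eta$, where $\eta\le\eta_1$. Then there are distinct indices $a(1),\dots,a(k+1)$ with $p_{j,a(j)}\ge1-K\eta$ for all $j$.
\end{lemma}

\begin{proof}
Relabel so that $p_{11}>1-\eta$, and put $a(1)=1$. By Remark \ref{rem:LA} some $j$ has $p_{j1}\le p_{j0}$, and hence $p_{j1}\le1/2$. So $t\ge1/4$ if $\eta_1$ is small.

For $j\ne1$ write $p_j=(1-\beta_j)e_1+v_j$, where $v_j$ has no $e_1$ component. The coordinates of $v_j$ are nonnegative and sum to $\beta_j$, so $|v_j|\le\beta_j$. Since $|p_1-e_1|\le2\eta$, regularity gives, for distinct $j,l\ne1$,
\[
\beta_j^2+|v_j|^2=2t^2+O(\eta),\qquad \beta_j\beta_l+v_j\cdot v_l=t^2+O(\eta).
\]
The first relation gives $\beta_j\ge t-O(\eta)$. As $k\ge2$, the second applies to every $j\neq1$. It gives $\beta_j=t+O(\eta)$ and $v_j\cdot v_l=O(\eta)$. Hence $|v_j|^2=t^2+O(\eta)$.

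The largest coordinate of $v_j$, say the one with index $a(j)$, is at least $|v_j|^2/\beta_j=t+O(\eta)$. So the other coordinates of $v_j$ sum to $O(\eta)$. The $a(j)$ are distinct because $v_j\cdot v_l=O(\eta)$.

Since $k+1\le n$, some index $b$ is not among the $a(j)$, and then $p_{jb}=O(\eta)$ for all $j$. By Remark \ref{rem:LA} some $j$, necessarily different from $1$, has $1-\beta_j=p_{j1}\le p_{jb}$. Thus $t\ge1-O(\eta)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:symm}
There is an $\eta_0>0$, depending only on $\alpha$, with the following property. If $n\ge3$ and a central $(n,n-1)$-configuration has $p_{ii}\ge1-\eta_0$ for $i=1,\dots,n$, then it has the form \eqref{sym}.
\end{lemma}

\begin{proof}
We write $\eta$ for $\eta_0$. The indices $i,j,l$ run from $1$ to $n$. All implied constants, and the constants $C$, depend only on $\alpha$ and not on $n$. Put
\[
x_i=p_{ii},\qquad \varepsilon_i=1-x_i\le\eta,\qquad z_i=p_{i0},\qquad g_{ia}=R_{ia}-f(Q_i)>0.
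\]
Then
\[
2s_{ii}=\varepsilon_i^2+z_i^2+\sum_{l\ne i}p_{il}^2\le2\varepsilon_i^2,\qquad Q_i=1-\varepsilon_i+s_{ii}.
\]
Hence $1/g_{ii}=O(\eta^2)$. For $a\ne i$ we have $g_{ia}=p_{ia}\,\theta(Q_i,p_{ia})$, where $\theta$ is smooth near $(1,0)$ and $\theta(1,0)=\alpha$.

\emph{Step 1: equations without masses.} The matrix $(p_{il})$ is diagonally dominant, so there are unique $h_1,\dots,h_n$ with
\begin{equation}\label{normal}
\sum_lp_{il}h_l=z_i\qquad\text{for all }i.
\end{equation}
With $h_0=-1$, the vector $(h_a)$ is orthogonal to all the $p_i$, and so to all the $G_a$. By \eqref{G}, the products $\kappa_ah_a$ have a common value $\kappa$. Therefore $\sum_ap_{ia}h_aG_a=\kappa p_i$. Comparing the coefficients of $p_j$ gives $\sum_ap_{ia}h_aR_{ja}=0$ for $j\ne i$. In view of \eqref{normal}, this is
\begin{equation}\label{free}
p_{ij}h_jg_{jj}+\sum_{l\ne j}p_{il}h_lg_{jl}=z_ig_{j0}\qquad(i\ne j).
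\end{equation}

\emph{Step 2: the $h_j$ are positive.} Let $Z=z_{i_0}$ be the largest $z_i$. By \eqref{normal}, $\max_l|h_l|\le2Z$ and $h_{i_0}>0$. Fix $j\ne i_0$. Let $W$ be the largest of the numbers $p_{ij}|h_j|$ and $p_{ji}|h_i|$, $i\ne j$.

In \eqref{free} for the pair $(i,j)$, the sum has absolute value at most
\[
C\sum_{l\ne j}p_{il}\,p_{jl}|h_l|\le CW.
\]
For the pair $(j,i)$ it has absolute value at most
\[
Cp_{ij}|h_j|+C\sum_{l\ne i,j}p_{il}\,p_{jl}|h_l|\le 2CW.
\]
Both right-hand sides of \eqref{free} are $O(Zz_j)$. So $W\le C\eta^2(Zz_j+W)$, and $W=O(\eta^2)Zz_j$. The pair $(i_0,j)$ now gives
\[
p_{i_0j}h_jg_{jj}=(\alpha+O(\eta))Zz_j.
\]
Hence $h_j>0$ and $z_j/g_{jj}\le Cp_{i_0j}$. Summing, and adding the term $j=i_0$, we get $\sum_jz_j/g_{jj}=O(\eta)$.

\emph{Step 3: size estimates.} All terms of \eqref{free} are now known to be positive, so $p_{ij}h_j\le Cz_iz_j/g_{jj}$. By \eqref{normal},
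\begin{equation}\label{hX}
h_i=\frac{z_i}{x_i}(1-X_i),\qquad X_i=\frac1{z_i}\sum_{l\ne i}p_{il}h_l=O(\eta).
\end{equation}
It follows that $p_{ij}\le Cz_i/g_{jj}=O(\eta)z_i$ for $i\ne j$. We may therefore write \eqref{free} as
\begin{equation}\label{FD}
\frac{p_{ij}}{z_i}=F_j(1-D_{ij}),\qquad F_j=\frac{g_{j0}}{h_jg_{jj}}=O(\eta),\qquad
D_{ij}=\sum_{l\ne j}\frac{p_{il}h_l}{z_i}\,\frac{g_{jl}}{g_{j0}}=O(\eta).
\end{equation}
Regularity of the inner simplex means that, for $i\neq j$,
\begin{equation}\label{reg}
1-t^2=\varepsilon_i+\varepsilon_j-s_{ii}-s_{jj}+p_i\cdot p_j,\qquad
p_i\cdot p_j=x_ip_{ji}+x_jp_{ij}+z_iz_j+\sum_{l\ne i,j}p_{il}p_{jl}.
\end{equation}
The terms $s_{ii}$, $s_{jj}$ and $p_i\cdot p_j$ are $O(\eta)(\varepsilon_i+\varepsilon_j)$. Since $n\ge3$, it follows that $\varepsilon_i=(1+O(\eta))\varepsilon$ for all $i$, where $\varepsilon=(1-t^2)/2$.

\emph{Step 4: contraction.} For a finite family $U$ of positive numbers put $[U]=\log(\max U/\min U)$. We use three elementary rules.
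\begin{itemize}
\item The bracket is subadditive under products and quotients.
\item If each member of a family is a sum of a fixed number of terms from each of several positive families, its bracket is at most the largest of their brackets.
\item If $U\le\delta$ then $\max U-\min U\le\delta[U]$. If also $\delta\le1/2$, then $[1\pm U]\le2\delta[U]$.
\end{itemize}
Doubly indexed families are taken over $i\ne j$. Let
\[
\zeta=[z_i],\qquad \omega=\max(\zeta,[p_{ij}]).
\]
We must show that $\omega=0$.

We have $[\varepsilon_i]\le\omega$ and $[s_{ii}]\le2\omega$. So $x_i$ and $Q_i$ vary by $O(\eta\omega)$, and $[p_i\cdot p_j]=O(\omega)$. As $s_{ii}$ and $p_i\cdot p_j$ are $O(\eta\varepsilon)$, they vary by $O(\eta\varepsilon\omega)$. Comparing \eqref{reg} for two pairs $(i,j)$ and $(l,j)$ then gives
\begin{equation}\label{eps}
[\varepsilon_i]=O(\eta\omega).
\end{equation}

Next, $2s_{ii}=(\varepsilon_i^2+z_i^2)(1+U_i)$ with $U_i=O(\eta)$ and $[U_i]=O(\omega)$. Hence $[s_{ii}]=O(\zeta+\eta\omega)$. From $g_{ii}=f(s_{ii})\big(1-f(Q_i)/f(s_{ii})\big)$ and $g_{ia}=p_{ia}\theta$ for $a\ne i$, we get
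\[
[g_{ii}]=O(\zeta+\eta\omega),\qquad [g_{i0}]=O(\zeta+\eta\omega),\qquad [g_{ij}]=O(\omega).
\]
By \eqref{hX}, $[h_i]\le\zeta+O(\eta)(\omega+[h_i])$, so $[h_i]=O(\zeta+\eta\omega)$. Therefore $[F_j]=O(\zeta+\eta\omega)$ and $[D_{ij}]=O(\omega)$, which gives $[1-D_{ij}]=O(\eta\omega)$. By \eqref{FD},
\begin{equation}\label{omega}
\omega=O(\zeta+\eta\omega).
\end{equation}

It remains to bound $\zeta$. By \eqref{FD},
\[
\frac{\varepsilon_i}{z_i}=1+\sum_{j\ne i}F_j(1-D_{ij}).
\]
Let $D$ be the smallest $D_{ij}$. Replacing every $D_{ij}$ by $D$ changes the logarithm of the right-hand side by at most $[1-D_{ij}]=O(\eta\omega)$. The resulting numbers $1+(1-D)\sum_{j\ne i}F_j$ are at least $1$. Any two of them differ by at most $\max F_j-\min F_j=O(\eta\omega)$. Hence $[\varepsilon_i/z_i]=O(\eta\omega)$, and $\zeta=O(\eta\omega)$ by \eqref{eps}.

Now \eqref{omega} reads $\omega=O(\eta\omega)$, so $\omega=0$ when $\eta$ is small enough. Thus all the $z_i$ are equal, and all the $p_{ij}$ with $i\ne j$ are equal.
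\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Choose $\eta\le\eta_1$ with $K\eta\le\min(\eta_0,1/2)$, and let $n$ be as large as Lemma \ref{lem:one} requires. By Lemmas \ref{lem:one} and \ref{lem:all} we can relabel so that $p_{jj}\ge1-K\eta\ge1/2$ for $j=1,\dots,k+1$.

Suppose $k\le n-2$. The set $B$ of Theorem \ref{thm:rigid} omits only $k$ indices, so it contains one of these $j$. Then $p_j$ has at least three coordinates equal to $p_{jj}\ge1/2$, which is impossible. Hence $k=n-1$. By Lemma \ref{lem:symm} the configuration has the form \eqref{sym}, so Theorem \ref{thm:family} applies.

Existence for $k=n-1$ and for $k=1$ is given by Theorem \ref{thm:family} and Proposition \ref{prop:axis}.
\end{proof}

\begin{remark}
We have not computed a value of $n_0$. For $n<n_0$ and $2\le k\le n-2$, Theorem \ref{thm:rigid} confines the inner simplex to a flat through the center and $k$ vertices. We do not decide whether a regular simplex in such a flat can give a central configuration. For each $\alpha$, existence thus remains undecided for only finitely many pairs $(n,k)$.
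\end{remark}

\end{document}
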